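\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Div}{\operatorname{Div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Polyhedra that dominate each other]{Polyhedra that dominate each other need not be homotopy equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many compact $3$-dimensional polyhedra that homotopy dominate one another and have pairwise different homotopy types. This answers a question of Borsuk from 1967. The polyhedra are built from finite graphs. The same method gives a polyhedron of infinite depth, and quasi-homeomorphic compact manifolds with boundary that are not homotopy equivalent.
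\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For compact polyhedra $X$ and $Y$, write $X\leq Y$, and say that $Y$ dominates $X$, if some map $X\to Y$ has a left homotopy inverse. We are concerned with whether this relation is a partial order on homotopy types. That is, do $X\leq Y$ and $Y\leq X$ force $X\simeq Y$? Borsuk asked this in 1967, for compact ANRs \cite{B1}. He later introduced the capacity of a space, which counts the types that it dominates, and its depth, which is the supremum of the lengths of chains of different types below it. He asked whether these are finite for polyhedra \cite{B2}.

Ko{\l}odziejczyk found polyhedra of infinite capacity \cite{K1}. For the other two questions, the results we know of are all affirmative. Closed manifolds that dominate each other are homotopy equivalent, by work of Berstein and Ganea \cite{BG}. Polyhedra with virtually polycyclic fundamental group have finite depth, and mutual domination implies homotopy equivalence for them \cite{K2}. The latter also holds for large classes of $2$-dimensional polyhedra \cite{K3}. The paper \cite{K3} records the general problem as open, and suggests looking for a counterexample with solvable fundamental group.

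In this paper we show that the answer is negative.

\begin{theorem}\label{main}
There are a finitely presented metabelian group $G$ and compact connected $3$-dimensional polyhedra $X_0,X_1,X_2,\dots$ with fundamental group $G$ such that $X_k\leq X_l$ for all $k$ and $l$, while $X_k\simeq X_l$ only if $k=l$.
\end{theorem}

By \cite{K2}, the group $G$ cannot be chosen polycyclic. Dimension $3$ is the least possible when the fundamental group is Hopfian, and so in particular when it is metabelian (Proposition \ref{dimtwo}). We leave open the case of $2$-dimensional polyhedra with non-Hopfian fundamental group.

Theorem \ref{main} already shows that $X_0$ has infinite depth. This remains true if polyhedra that dominate each other are identified.

\begin{theorem}\label{depth}
There are compact $3$-dimensional polyhedra $Y_0\leq Y_1\leq Y_2\leq\cdots$, all dominated by $X_0$, such that $Y_{k+1}\not\leq Y_k$ for every $k$.
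\end{theorem}

Our use of rigidity comes from the paper of Costoya and Viruel on self-homotopy equivalences \cite{CV}. They start from a rigid Sullivan algebra, modelled on one of Arkowitz and Lupton \cite{AL}, and adjoin pairs of generators whose differentials record a finite graph. Rigidity then turns questions about maps into questions about graphs. Our construction with cells is similar. To a fixed rigid complex we attach pairs of cells, of dimensions $2$ and $3$, whose attaching maps record finite graphs. The difference is that our complex is not simply connected, and its fundamental group identifies certain graphs with larger ones. An inclusion--exclusion argument then produces a graph that absorbs nine isolated vertices, and a trace shows that it does not absorb one of them alone.

Several ingredients are borrowed. Our graphs are subgraphs of the adjacency graph of the cyclotomic polynomials, used for instance by Habiro \cite{Ha}. Non-invertible isometries in Hecke algebras of affine groups, and the description of those algebras as corners of $p$-adic crossed products, are familiar from Bost--Connes \cite{BC} and Laca \cite{La}. Telling projective modules apart by traces goes back to Hattori \cite{Hat} and Stallings \cite{St}.

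A third question concerns a more geometric relation. A map defined on a compact metric space is an $\varepsilon$-map if all its point inverses have diameter less than $\varepsilon$. Two compacta are quasi-homeomorphic if, for every $\varepsilon>0$, each admits an $\varepsilon$-map onto the other. It has been asked whether quasi-homeomorphic ANRs have the same homotopy type (see \cite{B1,K3}). They need not.

\begin{theorem}\label{quasi}
There are infinitely many compact PL $10$-manifolds with boundary in $\R^{10}$, no two of them homotopy equivalent, such that any two are quasi-homeomorphic and each is homeomorphic to a retract of every other.
\end{theorem}

The paper is organized as follows. In Section \ref{graphs} we associate a polyhedron $X_\G$ and a module $M_\G$ to a graph $\G$, and show that each determines the other. In Section \ref{domination} we find the absorbing graph and the trace, and prove Theorems \ref{main} and \ref{depth}. In Section \ref{manifolds} we pass to manifolds.

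Modules are left modules. A finite CW-complex is homotopy equivalent to a compact polyhedron of the same dimension, and we pass freely between the two. For piecewise linear topology we refer to \cite{RS}. The $d$-th cyclotomic polynomial is $\Phi_d$, and $\Div(n)$ is the set of positive divisors of $n$.

\section{From graphs to polyhedra}\label{graphs}

Let $A=\Z[1/210]$, let $U$ be the subgroup of $\Q^\times$ generated by $6$ and $35$, and let $G=A\rtimes U$. Inside $G$ we write $a^b$ for $b\in A$ and $g_u$ for $u\in U$, so that
$$g_u\,a^b\,g_u^{-1}=a^{ub}.$$
With $a=a^1$, $s=g_6$ and $t=g_{35}$ we have
$$G=\langle a,s,t\mid sas^{-1}=a^6,\ tat^{-1}=a^{35},\ st=ts\rangle .$$
Indeed, in the group so presented the conjugates of $a$ generate a directed union of infinite cyclic groups, which maps isomorphically onto $A$. Let $K$ be the $2$-complex of this presentation. The group $G$ is metabelian. Being a finitely generated subgroup of $GL_2(\Q)$, it is residually finite, and hence Hopfian.

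Put $R=\Z[a^{\pm1}]\subset \Z G$. For $0\neq f\in R$ let
$$M(f)=\Z G/\Z G f=\Z G\otimes_R R/(f).$$
Since $\Z G=\bigoplus_u g_u\Z A$, there is an isomorphism of $\Z A$-modules
\begin{equation}\label{restriction}
M(f)\cong\bigoplus_{u\in U}\Z A/(f(a^u)).
\end{equation}

Let $\mathcal C$ be the following graph. Its vertices are the positive integers with no prime factor greater than $7$. Two different vertices are adjacent if the larger is a prime power times the smaller. We identify a finite set $S$ of vertices with the subgraph that it induces, and put
$$\Phi_S=\prod_{d\in S}\Phi_d(a),\qquad M_S=M(\Phi_S).$$
An \emph{admissible graph} is a finite disjoint union $\G=S_1\sqcup\dots\sqcup S_r$ of such subgraphs, with repetitions allowed. We write $k\G$ for the disjoint union of $k$ copies of $\G$.

\begin{definition}
Let $\G=S_1\sqcup\dots\sqcup S_r$ be an admissible graph. Its module is $M_\G=M_{S_1}\oplus\dots\oplus M_{S_r}$, and its polyhedron is
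$$X_\G=\big(K\vee S^2_0\vee S^2_1\vee\dots\vee S^2_r\big)\cup e^3_0\cup e^3_1\cup\dots\cup e^3_r .$$
If $\iota_j\in\pi_2$ is the class of $S^2_j$, the attaching maps are
\begin{alignat*}{2}
\partial e^3_0&=(a-2)\,\iota_0,&&\\
\partial e^3_j&=\Phi_{S_j}\,\iota_j,&\qquad&1\leq j\leq r.
\end{alignat*}
\end{definition}

The cells with index $0$ do not depend on $\G$. Like the Arkowitz--Lupton algebra in \cite{CV}, they serve to exclude unwanted symmetries.

\begin{lemma}\label{homotopy}
We have $\pi_1X_\G=G$, $H_3(\widetilde X_\G)=0$, and
$$\pi_2X_\G=\pi_2K\oplus M(a-2)\oplus M_\G .$$
Moreover, the following hold for $y\in\pi_2X_\G$.
\begin{enumerate}[label={\rm (\arabic{*})}]
\item\label{periodic} $y$ is fixed by some non-trivial element of $A$ if and only if $y\in M_\G$.
\item\label{marker} If $y\neq0$ and $a^by=2y$ with $0\neq b\in A$, then $b\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
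The ring $\Z G$ is free over the domain $R$, so right multiplication by a non-zero $f\in R$ is injective on $\Z G$. The first assertions now follow from the cellular chain complex of the universal cover $\widetilde X_\G$.

It suffices to check \ref{periodic} and \ref{marker} on $\pi_2K$ and on each of the summands in \eqref{restriction}. The module $\pi_2K$ embeds in a free module over the domain $\Z A$, so none of its non-zero elements is killed by $a^b-1$ or $a^b-2$ with $b\neq0$.

The other summands are torsion-free abelian groups. The element $a^u$ acts as $2$ on $\Z A/(a^u-2)$. The element $a^{nu}$ acts as $1$ on $\Z A/(\Phi_S(a^u))$, where $n$ is a common multiple of the members of $S$. Suppose that $y\neq 0$ lies in one of these summands, and that
$$a^by=2^\epsilon y,\qquad a^{b'}y=2^{\epsilon'}y,$$
with $b,b'\neq0$ and $\epsilon,\epsilon'\in\{0,1\}$. Choose non-zero integers $j,j'$ with $jb=j'b'$. Then $2^{j\epsilon}y=2^{j'\epsilon'}y$ after tensoring with $\Q$, whence $\epsilon/b=\epsilon'/b'$. This gives both \ref{periodic} and \ref{marker}.
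\end{proof}

\begin{lemma}\label{easy}
Let $\G$ and $\G'$ be admissible graphs. Then $X_\G$ is a retract of $X_{\G\sqcup\G'}$. If $M_\G\cong M_{\G'}$, then $X_\G\simeq X_{\G'}$.
\end{lemma}

\begin{proof}
For the retraction, send the $2$-spheres belonging to $\G'$ to the base point. The corresponding attaching maps become null-homotopic, so the map extends over their $3$-cells.

Let $\varphi\colon M_\G\to M_{\G'}$ be an isomorphism. Map the $2$-skeleton of $X_\G$ to $X_{\G'}$ by the inclusion on $K\vee S^2_0$, and by a representative of $\varphi(\iota_j)\in\pi_2X_{\G'}$ on $S^2_j$ for $j\geq1$. Since $\Phi_{S_j}\varphi(\iota_j)=0$, this map extends to $X_\G$. The extension is an isomorphism on $\pi_1$ and $\pi_2$. By Lemma \ref{homotopy} it is an isomorphism on the homology of the universal covers, hence a homotopy equivalence.
\end{proof}

The converse is where rigidity is needed.

\begin{lemma}\label{rigid}
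If $X_\G\leq X_{\G'}$, then $M_\G$ is isomorphic to a direct summand of $M_{\G'}$. If $X_\G\simeq X_{\G'}$, then $M_\G\cong M_{\G'}$.
\end{lemma}

\begin{proof}
Let $i\colon X_\G\to X_{\G'}$ be a based map with a left homotopy inverse, and let $\theta$ be the endomorphism of $G$ that it induces. As $\theta$ has a left inverse and $G$ is Hopfian, $\theta$ is an automorphism. We claim that it is inner.

The subgroup $A$ is the commutator subgroup of $G$, since $6-1$ is invertible in $A$. So $\theta$ preserves $A$, and acts on it as multiplication by some $b\in A$, $b\neq0$. Since $U$ acts faithfully on $A$ and commutes with this multiplication, $\theta$ induces the identity on $G/A$.

The class $\iota_0\in\pi_2X_\G$ is non-zero and satisfies $a\iota_0=2\iota_0$. Hence $y=i_*\iota_0$ is non-zero and satisfies $a^by=2y$. By Lemma \ref{homotopy}.\ref{marker} we have $b\in U$. After composing $\theta$ with an inner automorphism, we may therefore assume that it is the identity on $A$.

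Now $\theta(s)=a^cs$ for some $c\in A$. Conjugation by $a^{c'}$ sends $s$ to $a^{-5c'}s$ and fixes $A$, and $5$ is invertible in $A$. So we may also assume that $\theta(s)=s$. Finally, $\theta(t)=a^{c''}t$ commutes with $s$, which forces $6c''=c''$ and $c''=0$. This proves the claim.

Changing $i$ within its free homotopy class, we arrange that $\theta$ is the identity, and we choose a based left homotopy inverse. Then $i_*\colon\pi_2X_\G\to\pi_2X_{\G'}$ is a split injection of $\Z G$-modules. It is an isomorphism if $i$ is a homotopy equivalence. By Lemma \ref{homotopy}.\ref{periodic}, both $i_*$ and its left inverse restrict to maps between $M_\G$ and $M_{\G'}$.
\end{proof}

Lemmas \ref{easy} and \ref{rigid} together give the following.

\begin{theorem}\label{classification}
For admissible graphs $\G$ and $\G'$, we have $X_\G\simeq X_{\G'}$ if and only if $M_\G\cong M_{\G'}$.
\end{theorem}

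\section{From graphs to mutual dominations}\label{domination}

There are two ways of changing a graph without changing its module. The first reflects the adjacency relation, and the second comes from the group.

\begin{lemma}\label{moves}
Let $S$ and $T$ be finite sets of vertices of $\mathcal C$.
\begin{enumerate}[label={\rm (\arabic{*})}]
\item\label{glue} If no edge joins $S\setminus T$ to $T\setminus S$, then
$$M_S\oplus M_T\cong M_{S\cup T}\oplus M_{S\cap T}.$$
\item\label{similar} If $u\in\{6,35\}$ is coprime to every member of $S$, then
$$M_{S\cdot\Div(u)}\cong M_S.$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $d\neq d'$ are not adjacent, the resultant of $\Phi_d$ and $\Phi_{d'}$ is $\pm1$ \cite{Ap}, so these polynomials generate the unit ideal of $R$. In case \ref{glue} it follows that $x=\Phi_{S\setminus T}$ and $y=\Phi_{T\setminus S}$ satisfy $\alpha x+\beta y=1$ for some $\alpha,\beta\in R$. With $z=\Phi_{S\cap T}$ we have
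$$\begin{pmatrix}1&1\\-\beta y&\alpha x\end{pmatrix}
\begin{pmatrix}zx&0\\0&zy\end{pmatrix}
\begin{pmatrix}\alpha&-y\\ \beta&x\end{pmatrix}
=\begin{pmatrix}z&0\\0&zxy\end{pmatrix},$$
and the two outer matrices have determinant $1$. Hence $R/(zx)\oplus R/(zy)\cong R/(z)\oplus R/(zxy)$. Applying $\Z G\otimes_R-$ gives \ref{glue}.

If $d$ is coprime to $u$, then $\Phi_d(a^u)=\prod_{e\mid u}\Phi_{de}(a)$. So in case \ref{similar} we have $\Phi_{S\cdot\Div(u)}=\Phi_S(a^u)=g_u\Phi_Sg_u^{-1}$. Right multiplication by $g_u$ induces the required isomorphism.
\end{proof}

Let $\mathcal N$ be the admissible graph consisting of the nine isolated vertices
$$\mathcal N=\bigsqcup_{d\in\{2,3,6\}}\ \bigsqcup_{e\in\{5,7,35\}}\{de\}.$$

\begin{proposition}\label{absorb}
There is an admissible graph $\mathcal L$ with $M_{\mathcal L}\oplus M_{\mathcal N}\cong M_{\mathcal L}$.
\end{proposition}

\begin{proof}
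The isomorphism classes of the modules $M_\G$ form a commutative monoid under direct sum. Write $[S]$ for the class of $M_S$ in the group completion of this monoid, and $[n]$ for $[\{n\}]$. By the definition of the group completion, we have to show that the class of $M_{\mathcal N}$ is zero.

Put $D=\Div(6)$ and $E=\Div(35)$. We regard $DE=\Div(210)$ as a grid with rows $dE$, $d\in D$, and columns $De$, $e\in E$. For $S\subset DE$ let
$$\omega(S)=[S]-\sum_{d\in D}[S\cap dE]-\sum_{e\in E}[S\cap De]+\sum_{n\in S}[n].$$
We show by induction on the size of $S$ that $\omega(S)=0$.

If $S$ lies in one row, the first two terms cancel, and so do the last two. The case of one column is symmetric. Otherwise $S$ has two members $n$ and $n'$ that share neither a row nor a column. They differ at a prime dividing $6$ and at a prime dividing $35$, so they are not adjacent. Lemma \ref{moves}.\ref{glue} therefore applies to $S\setminus\{n\}$ and $S\setminus\{n'\}$, and also to their intersections with any fixed set. This gives
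$$\omega(S)=\omega(S\setminus\{n\})+\omega(S\setminus\{n'\})-\omega(S\setminus\{n,n'\})=0.$$

Now take $S=DE$. By Lemma \ref{moves}.\ref{similar},
$$[dE]=[d],\qquad [De]=[e],\qquad [DE]=[D]=[1].$$
Hence
$$0=\omega(DE)=[1]-\sum_{d\in D}[d]-\sum_{e\in E}[e]+\sum_{d\in D,\,e\in E}[de]=\sum_{d>1,\,e>1}[de].$$
The right-hand side is the class of $M_{\mathcal N}$.
\end{proof}

It remains to see that the vertex $10$ is not absorbed on its own. For this we realize the complexified modules as projective modules over a crossed product.

Let $\Omega=\Q_2\times\Q_3\times\Q_5\times\Q_7$ and $\OO=\Z_2\times\Z_3\times\Z_5\times\Z_7$. The ring $A$ acts on $\Omega$ by multiplication. Fix a homomorphism $\psi\colon\Omega\to\C^\times$ with kernel $\OO$. Its image is the group of roots of unity whose order is a vertex of $\mathcal C$. For a finite set $S$ of vertices put
$$\Omega_S=\{x\in\Omega\mid \text{the order of }\psi(x)\text{ belongs to }S\}.$$
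This set is compact and open. Let $e_S$ be its characteristic function.

Consider the crossed product by $U$ of the algebra of locally constant functions $\Omega\to\C$. Its elements are the finite sums $\sum_uF_ug_u$, and $g_uFg_u^{-1}$ is the function $x\mapsto F(ux)$. The group algebra $\C G$ maps to it, with $a^b$ going to the function $x\mapsto\psi(bx)$. Let $C$ be the space of locally constant functions with compact support. Then $\B=\bigoplus_uCg_u$ is a two-sided ideal of the crossed product, and in particular a $\C G$-module.

\begin{lemma}\label{projective}
The map $z\mapsto ze_S$ induces an isomorphism of $\C G$-modules $\C\otimes M_S\cong\B e_S$. Every $\C G$-homomorphism $\B e_S\to\B e_T$ is right multiplication by an element of $e_S\B e_T$.
\end{lemma}

\begin{proof}
Let $N$ be a power of $210$, and put $\xi=a^{1/N}$. The polynomial $\Phi_S(\xi^N)$ has simple roots, so $\C[\xi^{\pm1}]/(\Phi_S(\xi^N))$ is the algebra of functions on its set of roots. The map $x\mapsto\psi(x/N)$ identifies $\Omega_S/N\OO$ with that set. Taking the union over $N$, we get $\C A/(\Phi_S)\cong Ce_S$. Since $\C G=\bigoplus_ug_u\C A$ and $\B e_S=\bigoplus_ug_uCe_S$, the first assertion follows.

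A $\C G$-homomorphism $\B e_S\to\B e_T$ is thus determined by the image $y=\sum_uF_ug_u$ of $e_S$, and $\Phi_Sy=0$. The function on $\Omega$ defined by $\Phi_S$ vanishes exactly on $\Omega_S$. Hence every $F_u$ is supported in $\Omega_S$, that is, $y=e_Sy$. The homomorphism sends $ze_S$ to $zy=(ze_S)y$ for $z\in\C G$.
\end{proof}

For $p\in\{2,3\}$ and $q\in\{5,7\}$, let $x_{p,q}\in\Omega$ have coordinate $1$ at $p$ and at $q$, and coordinate $0$ at the other two primes. If $u=6^i35^j$, then
\begin{equation}\label{order}
\psi(ux_{p,q})\quad\text{has order}\quad p^{\max(0,-i)}\,q^{\max(0,-j)}.
\end{equation}

\begin{lemma}\label{trace}
There is an integer-valued function $\lambda$ on admissible graphs which is additive for disjoint unions, depends only on the isomorphism class of $M_\G$, and satisfies $\lambda(\{10\})=1$.
\end{lemma}

\begin{proof}
For $F\in C$ define
$$\ell(F)=\sum_{u\in U}\Big(F(ux_{2,5})-F(ux_{2,7})-F(ux_{3,5})+F(ux_{3,7})\Big).$$
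We check that only finitely many of the bracketed terms are non-zero. Choose $n$ such that $F$ is supported in $210^{-n}\OO$ and is invariant under translation by $210^n\OO$. Let $u=6^i35^j$.
\begin{enumerate}[label=\emph{\roman*)}]
\item If $i<-n$ or $j<-n$, all four points lie outside the support of $F$.
\item If $i\geq n$, then $ux_{2,q}-ux_{3,q}\in210^n\OO$ for both values of $q$, and the four values cancel in pairs.
\item If $j\geq n$, then $ux_{p,5}-ux_{p,7}\in210^n\OO$ for both values of $p$, and again they cancel in pairs.
\end{enumerate}
So $\ell$ is a well-defined linear functional on $C$. It is $U$-invariant, as one sees by reindexing the sum.

Define $\tr\colon\B\to\C$ by $\tr(\sum_uF_ug_u)=\ell(F_1)$. Then $\tr(yy')=\tr(y'y)$ for all $y,y'\in\B$. It is enough to check this for $y=Fg_u$ and $y'=F'g_u^{-1}$. In that case $yy'$ and $y'y$ are the functions $F(x)F'(ux)$ and $F'(x)F(u^{-1}x)$, on which $\ell$ agrees.

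For $\G=S_1\sqcup\dots\sqcup S_r$ put
$$\lambda(\G)=\sum_j\tr(e_{S_j})\in\Z.$$
This is additive. Suppose that $M_\G\cong M_{\G'}$, where $\G'=T_1\sqcup\dots\sqcup T_{r'}$. By Lemma \ref{projective}, the complexified isomorphism and its inverse are given by matrices $P$ and $Q$ over $\B$ with
$$PQ=\diag(e_{S_1},\dots,e_{S_r}),\qquad QP=\diag(e_{T_1},\dots,e_{T_{r'}}).$$
Applying $\tr$ to the sums of the diagonal entries gives $\lambda(\G)=\lambda(\G')$.

Finally, by \eqref{order} the point $ux_{p,q}$ lies in $\Omega_{\{10\}}$ only when $(p,q)=(2,5)$ and $u=1/210$. Hence $\lambda(\{10\})=1$.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mathcal L$ as in Proposition \ref{absorb}, and put
$$X_k=X_{\mathcal L\sqcup k\{10\}},\qquad k\geq0.$$
Since $\{10\}$ is one of the nine pieces of $\mathcal N$, Lemma \ref{easy} gives
$$X_0\leq X_k\leq X_{\mathcal L\sqcup k\mathcal N}\simeq X_0 .$$
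The last equivalence holds because $M_{\mathcal L}\oplus M_{\mathcal N}^k\cong M_{\mathcal L}$. So all the $X_k$ dominate one another.

If $X_k\simeq X_l$, then Theorem \ref{classification} and Lemma \ref{trace} give $\lambda(\mathcal L)+k=\lambda(\mathcal L)+l$. Hence $k=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
Put $Y_k=X_{k\{10\}}$. By Lemma \ref{easy} we have $Y_k\leq Y_{k+1}$ and $Y_k\leq X_k\leq X_0$.

Let $\C_\chi$ be the one-dimensional $\Z A$-module on which $a^b$ acts as $\psi(bx_{2,5})$. By \eqref{restriction}, the dimension of $\C_\chi\otimes_{\Z A}M_{\{10\}}$ is the number of $u\in U$ for which $\psi(ux_{2,5})$ has order $10$. By \eqref{order} this number is $1$. Therefore $M_{\{10\}}^{k+1}$ is not a direct summand of $M_{\{10\}}^k$, and Lemma \ref{rigid} shows that $Y_{k+1}\not\leq Y_k$.
\end{proof}

We end the section with some comments on the dimension. Taking the wedge of each $X_k$ with $S^n$, $n\geq4$, preserves the dominations and does not change $\pi_1$ or $\pi_2$. So Theorem \ref{main} holds in every dimension $n\geq3$. In the other direction we have the following, which is close to the results of \cite{K3}. The proof uses Kaplansky's theorem \cite{Ka,Mo}: for any group $\pi$, a $\Z\pi$-module $P$ with $P\oplus(\Z\pi)^n\cong(\Z\pi)^n$ is zero.

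\begin{proposition}\label{dimtwo}
Let $X$ be a compact connected polyhedron of dimension at most $2$ with Hopfian fundamental group. If $X\leq Y\leq X$, then $X\simeq Y$.
\end{proposition}

\begin{proof}
Let $j\colon X\to Y$ and $j'\colon Y\to X$ have left homotopy inverses. It suffices to show that $i=j'j$ is a homotopy equivalence, for then $j'$ has a right homotopy inverse as well.

The map $i$ has a left homotopy inverse, so it is an isomorphism on the Hopfian group $\pi=\pi_1X$. Let $C'\to C''$ be the induced map of cellular chain complexes of universal covers, and let $\Delta$ be its mapping cone. Then $\Delta$ is a finite complex of free $\Z\pi$-modules with Euler characteristic zero, and $C''\simeq C'\oplus\Delta$.

It follows that the homology of $\Delta$ is concentrated in degree $2$, and that $H^3(\Delta;B)=0$ for every module $B$. Thus $P=H_2(\Delta)$ has $\operatorname{Ext}^1(P,B)=0$ for every $B$, so $P$ is projective, and $P\oplus\Delta_{\mathrm{odd}}\cong\Delta_{\mathrm{even}}$. The two free modules here have the same rank, so $P=0$ by Kaplansky's theorem. Hence $i$ is a homotopy equivalence.
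\end{proof}

\begin{remark}
Absorption can be seen by hand in a smaller case. Replace $6$ and $35$ by $2$ and $3$ in the presentation of $G$. The subgraph $\{1,2,3,6\}$ is a square, and four applications of Lemma \ref{moves}.\ref{glue} give
$$M_{\{1,2\}}\oplus M_{\{1,3\}}\oplus M_{\{2,6\}}\oplus M_{\{3,6\}}\cong M_{\{1,2,3,6\}}\oplus M_{\{1\}}\oplus M_{\{2\}}\oplus M_{\{3\}}\oplus M_{\{6\}}.$$
By the analogue of Lemma \ref{moves}.\ref{similar}, this reads $L\cong L\oplus M_{\{6\}}$ with $L=M_{\{1\}}^2\oplus M_{\{2\}}\oplus M_{\{3\}}$. We use $6$ and $35$ so that the absorbed graph has several pieces.
\end{remark}

\section{From graphs to quasi-homeomorphic manifolds}\label{manifolds}

We use two standard facts. First, any two PL embeddings in $\R^{10}$ of a compact polyhedron $Y$ of dimension at most $3$ are equivalent under a PL homeomorphism of $\R^{10}$ \cite{Gu}. So the regular neighbourhood $N(Y)$ is well defined up to PL homeomorphism. Second, a compact PL manifold which is a neighbourhood of $Y$ in $\R^{10}$ and collapses to $Y$ is a regular neighbourhood of $Y$ \cite[Chapter 3]{RS}.

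Let $X$ and $Y$ be compact connected polyhedra of dimension at most $3$. Embed $X$ in $\R^9$, with regular neighbourhood $V_0$, and put $V=V_0\times[-1,0]\subset\R^{10}$. Then $V$ is a copy of $N(X)$, and it collapses to $X=X\times\{0\}$. We give $V$ the Euclidean metric.

\begin{lemma}\label{retraction}
Suppose that $X\leq Y$, and let $\delta>0$. There are a copy $W\supset V$ of $N(Y)$ and a retraction $g\colon W\to V$ such that every point of $W$ is joined to $V$ by a path whose image under $g$ has diameter less than $\delta$.
\end{lemma}

\begin{proof}
Choose a simplicial map from a subdivision of $X$ to $Y$ that has a left homotopy inverse, and let $Z_0$ be its simplicial mapping cylinder. Then $Z_0$ has dimension at most $4$, contains $X$, and collapses to $Y$. By homotopy extension and relative simplicial approximation there is a PL retraction $r\colon Z_0\to X$. Triangulate $Z_0$ so finely that the image of each simplex under $r$ has diameter less than $\delta$.

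Let $y$ be a vertex not in $X$, and let $\beta$ be a PL path from $y$ to a point of $X$. Let $\alpha\colon I\to Z_0$ be $\beta$ followed by the reverse of $r\beta$, so that $\alpha$ runs from $y$ to $r(y)$. Deleting constant stretches, we may assume that $\alpha$ is nowhere locally constant. The path $r\alpha$ goes out and returns along the same route. So $r\alpha=\gamma h$, where $\gamma$ is a path in $X$ starting at $r(y)$, and $h\colon I\to I$ is continuous with $h(0)=h(1)=0$.

Attach a square $I\times I$ to $Z_0$ along $I\times\{0\}$ by means of $\alpha$, and extend $r$ over it by
$$r(v,w)=\gamma\big(\min\{h(v),1-w\}\big).$$
This extension has two properties.
\begin{enumerate}[label=\emph{\roman*)}]
\item It is constant on the three free sides of the square, and these join $y$ to $r(y)\in X$.
\item Every point $(v,w)$ of the square is joined to $Z_0$ within a fibre of $r$. If $h(v)\leq1-w$, move straight down. Otherwise, first move horizontally to the nearest point where $h=1-w$.
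\end{enumerate}
Doing this for every vertex not in $X$, we obtain a polyhedron $Z$ of dimension at most $4$ that collapses to $Z_0$, and a retraction $r\colon Z\to X$. Each point of $Z$ is joined to $Z_0$ within a fibre, then to a vertex within a simplex, and then to $X$ within a fibre. The image of this path under $r$ has diameter less than $\delta$.

By general position, the embedding of $X$ extends to a PL embedding of $Z$ that takes $Z\setminus X$ into $\R^9\times(0,\infty)$. Then $V\cap Z=X$, so $V\cup Z$ collapses to $Z$ and hence to $Y$. Let $W$ be a derived neighbourhood of $V\cup Z$ in $\R^{10}$. It is a copy of $N(Y)$. Projection along the join lines of the simplices gives a retraction $c\colon W\to V\cup Z$ for which each $x$ is joined to $c(x)$ by a segment lying in a fibre of $c$. Extend $r$ by the identity on $V$, and put $g=rc$.
\end{proof}

\begin{proposition}\label{epsilon}
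If $X\leq Y$, then $N(X)$ is homeomorphic to a retract of $N(Y)$, and for every $\varepsilon>0$ there is an $\varepsilon$-map of $N(X)$ onto $N(Y)$.
\end{proposition}

\begin{proof}
Take $W$ and $g$ as in Lemma \ref{retraction}, with $\delta=\varepsilon/9$. The first assertion is clear.

Cover $W$ by finitely many simplices whose images under $g$ have diameter less than $\delta$. Join each of them to $V$ by a path as in the lemma. Prolong these paths slightly within $V$, so that they end at distinct interior points $x_j$ of $V$. We obtain Peano continua $P_j$ that cover $W$, such that $x_j\in P_j$ and $g(P_j)$ has diameter less than $3\delta$. By the Hahn--Mazurkiewicz theorem there are surjective paths $\sigma_j\colon I\to P_j$ with $\sigma_j(0)=x_j$.

Choose disjoint round balls $B_j\subset V$ with centres $x_j$ and a common radius $\rho<\delta$. Define $f\colon V\to W$ to be the inclusion outside these balls. On $B_j$, for a unit vector $v$, put
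$$f(x_j+\tau v)=\begin{cases}x_j+(2\tau-\rho)v&\text{if }\rho/2\leq\tau\leq\rho,\\ \sigma_j(1-2\tau/\rho)&\text{if }0\leq\tau\leq\rho/2.\end{cases}$$
The map $f$ is continuous, and it is onto because the $P_j$ cover $W$. Since $g(x_j)=x_j$, we have $|gf(x)-x|<4\delta$ for all $x\in V$. So every point inverse of $f$ has diameter at most $8\delta<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Take the manifolds $N(X_k)$, with $X_k$ as in Theorem \ref{main}. Since $N(X_k)\simeq X_k$, no two of them are homotopy equivalent. Since $X_k\leq X_l$ for all $k$ and $l$, Proposition \ref{epsilon} applies to every ordered pair.
\end{proof}

\end{document}
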